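# A short, self-contained proof of the GAN convergence rate for singular distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Kwon and Chae proved that a GAN with a sparse ReLU generator estimates the pushforward of a latent law by a composite Hölder map at Wasserstein rate $(\log^3 n/n)^{\beta_*/(2\beta_*+t_*)}$, plus the noise level and the optimization error. Their proof imports an approximation theorem and an entropy bound for deep networks. We give a short proof that cites no result about networks. Its main observation is that the Taylor polynomial at a randomly rounded point, averaged over the rounding, is one fixed polynomial in boundedly many functions that a network computes exactly. The proof also gives bounded depth and replaces $\log^3 n$ by $\log n$.

## 1. The theorem

Write $|\cdot|$ for the maximum norm, $|\cdot|_2$ for the Euclidean norm, and $\rho(x)=\max(x,0)$, applied coordinatewise. The setting is that of [1].

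**Hölder functions.** Let $U\subset[-K,K]^t$ be a cube and $r=\lceil\beta\rceil-1$. A function $h$ lies in $\mathcal H_K^\beta(U)$ if its partial derivatives of order at most $r$ are bounded by $K$, and those of order $r$ are $(\beta-r)$-Hölder with constant $K$. These derivatives extend continuously to the boundary, so we may take $U$ closed. Let $T_y$ be the Taylor polynomial of $h$ at $y$, of degree $r$. There is $C=C(\beta,t,K)$ such that, for $x,y\in U$,

$$|h(x)-T_y(x)|\le C|x-y|^\beta,\qquad |h(x)-h(y)|\le C|x-y|^{\beta\wedge1},\tag{1}$$

and the coefficients of $T_y$ in the monomial basis are bounded by $C$.

**True generators.** Fix $q$, dimensions $d_0=d,d_1,\dots,d_{q+1}=D$, integers $t_i\ge1$, and reals $\beta_i,K>0$. Call these the *structural constants*. Let $P_Z$ be a known law on $\mathbb R^d$, and let $Q_g$ be the law of $g(Z)$ for $Z\sim P_Z$. The class $\mathcal G_0$ consists of the maps

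$$g_0=h_q\circ\dots\circ h_0,\qquad h_i:U_i\to U_{i+1},$$

where $U_i\subset[-K,K]^{d_i}$ are cubes, $P_Z(U_0)=1$, and each coordinate of $h_i$ is an $\mathcal H_K^{\beta_i}$ function of at most $t_i$ variables. Put

$$\tilde\beta_i=\beta_i\prod_{l>i}(\beta_l\wedge1),\qquad \gamma=\min_i\frac{\tilde\beta_i}{t_i}=\frac{\beta_*}{t_*},$$

where $(\beta_*,t_*)$ is a minimizing pair $(\tilde\beta_i,t_i)$.

**Networks.** A network of depth $L$ and widths $\mathbf p=(p_0,\dots,p_{L+1})$ is a map

$$A_L\circ\rho\circ A_{L-1}\circ\dots\circ\rho\circ A_0,\qquad A_lx=W_lx+b_l,\quad W_l\in\mathbb R^{p_{l+1}\times p_l}.$$

Its parameters are the entries of the $W_l$ and $b_l$. The class $\mathcal D(L,\mathbf p,s,F)$ consists of the networks with $b_L=0$, all parameters in $[-1,1]$, at most $s$ nonzero parameters outside $W_0$, and sup norm at most $F$. Counting $W_0$ as well would change nothing below.

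**The estimator.** For a function class $\mathcal F$, let $d_{\mathcal F}(P,Q)=\sup_{f\in\mathcal F}|Pf-Qf|$. By Kantorovich–Rubinstein duality [14, Theorem 1.14], the class of all Euclidean 1-Lipschitz functions gives the Wasserstein distance $\mathsf W_1$. Let $\mathbb P_n$ be the empirical law of the data $X_1,\dots,X_n$. A *GAN estimator* is any estimator $\hat g\in\mathcal G$ with

$$d_{\mathcal F}(Q_{\hat g},\mathbb P_n)\le\inf_{g\in\mathcal G}d_{\mathcal F}(Q_g,\mathbb P_n)+\epsilon_{\rm opt}.\tag{2}$$

**Theorem 1.** *For each $n\ge2$ there are a generator class $\mathcal G=\mathcal D(L,\mathbf p,s,K\vee1)$ and a finite class $\mathcal F$ of 1-Lipschitz functions with the following property. Let $g_0\in\mathcal G_0$ and $X_i=g_0(Z_i)+\xi_i$, where the $Z_i$ are i.i.d. with law $P_Z$ and $\mathbb E|\xi_i|_2\le\sigma$. Then every GAN estimator satisfies*

$$\mathbb E\,\mathsf W_1(Q_{\hat g},Q_{g_0})\le C\Big(\frac{\log n}{n}\Big)^{\frac{\beta_*}{2\beta_*+t_*}}+2\sigma+\epsilon_{\rm opt}.$$

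*Moreover $L\le C$ and $|\mathbf p|,s\le C(n/\log n)^{t_*/(2\beta_*+t_*)}$. The constant $C$ depends only on the structural constants.*

The main theorem of [1], Theorem 2 there, assumes $\xi_i\sim\mathcal N(0,\sigma_0^2I_D)$ with $\sigma_0\le1$. It gives the bound

$$C\Big\{(\log^3n/n)^{\frac{\beta_*}{2\beta_*+t_*}}+\sigma_0+\epsilon_{\rm opt}\Big\}.$$

This follows from Theorem 1 with $\sigma=\sqrt D\,\sigma_0$, and our architecture is within the size bounds stated in [1]. The same rate for a metric $d_{\mathcal F_0}$ defined by $C_1$-Lipschitz functions [1, Theorem 3, first assertion] also follows, because $d_{\mathcal F_0}\le C_1\mathsf W_1$.

## 2. Previous proofs and what is new

The only proof of the theorem that I know is the one in [1]. Stéphanovitch, Aamari and Levrard [11] give faster rates when $q=0$ and the latent law is uniform on a torus. They use different generators and do not treat the composite class.

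The proof in [1] consists of an oracle inequality, a discriminator construction, and two imported results. These are Schmidt-Hieber's entropy bound [3, Lemma 5] and an approximation lemma from [2], which rests on [3, Theorem 5]. Most of the difficulty lies in the approximation theorem. Its usual proofs take one of two routes.

* **Multiply each local Taylor polynomial by a bump** [3, 4, 10]. This places approximate multiplication networks at every grid point. In [3] one builds networks for $x(1-x)$, products of two numbers, longer products, all monomials, and tensor-product bumps, and then controls their combined errors.
* **Select the cell containing the input** [6, 7, 8, 9]. This needs few multiplications, but selection is discontinuous. Uniform approximation then needs a repair at cell boundaries, by separated families of cutoffs [7] or by median smoothing [8, 9].

The proof here avoids both complications. Identity (4) below writes the approximant as $\Pi(x,a(x))$, where $\Pi$ is a fixed polynomial and a network computes $a$ exactly. No multiplication is attached to a grid point, and there is no boundary region. Since the depth is bounded, crude estimates of the form $N^{O(1)}$ suffice both to normalize the weights and to count the networks.

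For a grid of about $N$ points, the comparison is as follows.

| | [1] with its imported results | This paper |
|---|---|---|
| Approximate multiplications | order $N$ | $O(1)$ |
| Depth | $O(\log N)$ | $O(1)$ |
| Nonzero parameters | $O(N\log N)$ | $O(N)$ |
| Entropy bound | $O(N\log^3N)$ | $O(N\log N)$ |
| Network theorems cited | two | none |

The contribution is this short route and the resulting improvements to [1]: bounded depth, a smaller logarithm, and arbitrary noise with a first moment. The individual ingredients have precedents.

* Squaring by sawtooth functions is due to Yarotsky [4], and at bounded depth to Petersen and Voigtlaender [6].
* The functions $\phi_v$ below are Yarotsky's spikes [5]. Describing them by random rounding is the idea of the Lovász extension [12].
* Rescaling and rounding of parameters are standard.
* The discriminator is that of [1], in the spirit of Yatracos [13]. Section 4 streamlines their statistical argument.

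Uniform approximation at bounded depth is itself known [7]. Nagler's approximation bound [9] is sharper than ours and has a much longer proof. I do not claim that the rate in Theorem 1 is optimal.

Besides Taylor's theorem and duality, the proof of Theorem 1 uses only Hoeffding's lemma [15]: a centered random variable $Y$ with values in an interval of length $2R$ satisfies $\mathbb Ee^{\lambda Y}\le e^{\lambda^2R^2/2}$.

## 3. The generator class

Let $N\ge2$ be an integer. Implied constants never depend on $N$, and they are uniform over each Hölder ball and over $\mathcal G_0$. Call a map **small** if it is computed by a network of depth $O(1)$ and widths $O(N)$ that has $O(N)$ nonzero parameters, each of absolute value at most $N^{O(1)}$.

To compose two networks, pass each coordinate $y$ at the junction through two units, using

$$y=\rho(y)-\rho(-y).$$

This at most doubles the total number of nonzero parameters and does not increase their maximum absolute value. Composing with the identity adds a layer, so networks can also be brought to a common depth and run side by side.

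Hence boundedly many compositions, tuplings and linear combinations preserve smallness. Since $\max(x,y)=x+\rho(y-x)$, so do maxima, minima and projection onto a cube. Likewise, a linear combination of $O(N)$ networks with $O(1)$ units each is small. In these statements all coefficients and parameters are bounded by $N^{O(1)}$.

**Lemma 2.** *Fix a polynomial $\Pi$, a bounded cube and an integer $k\ge1$. Some small map is within $O(N^{-k})$ of $\Pi$ on the cube.*

*Proof.* First take $x^2$ on $[-R,R]$, with $R\ge1$. Let $j$ be an integer nearest to $Nx$, and put $\tau(x)=|Nx-j|$ and $\ell(x)=2jx/N-j^2/N^2$. Then

$$x^2=\ell(x)+N^{-2}\tau(x)^2.$$

On $[-R,R]$, both $\tau$ and $\ell$ are continuous and piecewise linear, with $O(N)$ pieces and slopes $O(N)$. Each is therefore a constant plus a combination of $O(N)$ functions $\rho(x-c)$, and so is small. Since $\tau$ takes values in $[0,1/2]$, we may iterate:

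$$x^2=\sum_{i=0}^{k-1}N^{-2i}\,\ell\big(\tau^{\circ i}(x)\big)+N^{-2k}\,\tau^{\circ k}(x)^2.$$

The sum is small, and the last term is at most $N^{-2k}$.

Now consider the polynomials for which the lemma holds on the given cube. They form a vector space containing the affine functions. This space is closed under squaring: an approximant is bounded on the cube by a constant $R$, so we can follow it by the approximate square on $[-R,R]$. Since $4uv=(u+v)^2-(u-v)^2$, the space is closed under products. It therefore contains every polynomial. ∎

**Lemma 3.** *Let $h\in\mathcal H_K^\beta(U)$, where $U\subset[-K,K]^t$ is a cube. Some small map is within $O(N^{-\beta/t})$ of $h$ on $U$.*

*Proof.* Put $m=N^{1/t}$. Using a single uniform variable $u\in[0,1)$, round $mx$ to

$$V(x)=\big(\lfloor mx_1+u\rfloor,\dots,\lfloor mx_t+u\rfloor\big).$$

Fix $v\in\mathbb Z^t$ and write $y=v-mx$. Then $V(x)=v$ exactly when $y_j\le u<1+y_j$ for every $j$. Thus

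$$\phi_v(x):=\Pr\{V(x)=v\}=\rho\big(1+\min(0,y_1,\dots,y_t)-\max(0,y_1,\dots,y_t)\big).\tag{3}$$

Being probabilities, the $\phi_v$ are nonnegative and sum to one. By (3), each is a network with $O(1)$ units and vanishes unless $|v-mx|<1$.

Keep only the $v$ for which $\phi_v$ is not identically zero on $U$. They satisfy $|v|\le Km+1$, so there are $O(N)$ of them. For each, choose $x_v\in U$ with $\phi_v(x_v)>0$, and write $T_{x_v}(x)=\sum_\alpha c_{v\alpha}x^\alpha$. If $\phi_v(x)>0$, then $|x-x_v|<2/m$. So (1) gives

$$\Big|h(x)-\sum_v\phi_v(x)T_{x_v}(x)\Big|\le C(2/m)^\beta=O(N^{-\beta/t})\qquad(x\in U).$$

Now exchange the order of summation:

$$\sum_v\phi_v(x)T_{x_v}(x)=\sum_\alpha a_\alpha(x)\,x^\alpha=\Pi\big(x,a(x)\big),\qquad a_\alpha=\sum_vc_{v\alpha}\phi_v.\tag{4}$$

The polynomial $\Pi(x,a)=\sum_\alpha a_\alpha x^\alpha$ depends only on $t$ and $\beta$. The map $x\mapsto(x,a(x))$ is small. It is bounded on $U$ by a constant, because each $a_\alpha(x)$ is an average of bounded coefficients. Compose it with the approximation of $\Pi$ from Lemma 2, taking $k\ge\beta/t$. ∎

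**Lemma 4.** *There is a class $\mathcal G=\mathcal D(L,\mathbf p,s,K\vee1)$, with $L=O(1)$ and $|\mathbf p|,s=O(N)$, such that:*

*(a) every $g_0\in\mathcal G_0$ is within $O(N^{-\gamma})$ of a member of $\mathcal G$, uniformly on $U_0$;*

*(b) there are $g_1,\dots,g_M\in\mathcal G$, with $\log M=O(N\log N)$, such that every $g\in\mathcal G$ is within $N^{-\gamma}$ of some $g_j$, uniformly on $[-K,K]^d$.*

*Proof.* (a) Apply Lemma 3 to each coordinate of $h_i$, and then project onto $U_{i+1}$, which does not increase the error. This gives a small map $\tilde h_i:\mathbb R^{d_i}\to U_{i+1}$ within $O(N^{-\beta_i/t_i})$ of $h_i$ on $U_i$.

In $g_0$, replace $h_i$ by $\tilde h_i$ in the order $i=0,\dots,q$. At step $i$, the outer map $h_q\circ\dots\circ h_{i+1}$ is Hölder with exponent $\prod_{l>i}(\beta_l\wedge1)$, by (1). That step therefore changes the composition by $O(N^{-\tilde\beta_i/t_i})$. The resulting map $\tilde g$ is small, bounded by $K$ everywhere, and within $O(N^{-\gamma})$ of $g_0$ on $U_0$.

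It remains to bring the parameters into $[-1,1]$. Suppose $\tilde g$ has depth $L'$ and parameters bounded by $N^k$, where $k=O(1)$ is a positive integer. Divide each $W_l$ by $N^k$ and each $b_l$ by $N^{k(l+1)}$. By homogeneity of $\rho$, the new network computes $N^{-k(L'+1)}\tilde g$. Restore the scale by composing $k(L'+1)$ times with

$$y\longmapsto Ny=\sum_{j=1}^N\big(\rho(y)-\rho(-y)\big),$$

a small network with weights in $\{0,\pm1\}$ and no biases. We obtain a small network for $\tilde g$ with parameters in $[-1,1]$ and last bias zero. Padding with identity layers and unused units gives one choice of $(L,\mathbf p,s)$ for all $g_0$.

(b) For networks with this architecture and parameters in $[-1,1]$, each layer is $O(N)$-Lipschitz, and every unit is bounded by $N^{O(1)}$ on $[-K,K]^d$. Changing one layer at a time shows that moving all parameters by at most $\eta$ moves the output by at most $N^{O(1)}\eta$. Choose $\eta=N^{-\kappa}$, with the constant $\kappa$ large enough to make this at most $N^{-\gamma}$.

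Round the parameters of each member of $\mathcal G$ down to multiples of $\eta$. At most $s+dp_1=O(N)$ rounded parameters are nonzero. Each is specified by its position and value, for which there are $N^{O(1)}$ choices. So there are $N^{O(N)}$ possible outcomes. Keep one member of $\mathcal G$ for each outcome that occurs. ∎

## 4. Proof of Theorem 1

Take $\mathcal G$ and $g_1,\dots,g_M$ from Lemma 4. Write $Q_j=Q_{g_j}$ for $0\le j\le M$, and $\hat Q=Q_{\hat g}$. We have $\mathsf W_1(Q_g,Q_{g'})\le\mathbb E|g(Z)-g'(Z)|_2$. Hence there is a positive $\delta=O(N^{-\gamma})$ such that every $Q_g$ with $g\in\mathcal G\cup\mathcal G_0$ is within $\delta$ of one of $Q_1,\dots,Q_M$.

For $1\le j,k\le M$, choose a 1-Lipschitz function $f_{jk}$ with

$$|Q_jf_{jk}-Q_kf_{jk}|\ge\mathsf W_1(Q_j,Q_k)-\delta,$$

and let $\mathcal F=\{f_{jk}\}$. This class does not depend on $g_0$, and $d_{\mathcal F}\le\mathsf W_1$.

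Choose $j,k\ge1$ with $Q_j$ within $\delta$ of $\hat Q$ and $Q_k$ within $\delta$ of $Q_0$. Then

$$\mathsf W_1(\hat Q,Q_0)\le\mathsf W_1(Q_j,Q_k)+2\delta\le d_{\mathcal F}(Q_j,Q_k)+3\delta\le d_{\mathcal F}(\hat Q,Q_0)+5\delta.$$

Put $\Delta=d_{\mathcal F}(\mathbb P_n,Q_0)$. Comparing $\hat g$ with $g_k$ in (2) gives $d_{\mathcal F}(\hat Q,\mathbb P_n)\le\delta+\Delta+\epsilon_{\rm opt}$. Therefore

$$\mathsf W_1(\hat Q,Q_0)\le6\delta+2\Delta+\epsilon_{\rm opt}.\tag{5}$$

Since the discriminators are 1-Lipschitz,

$$\Delta\le\frac1n\sum_{i=1}^n|\xi_i|_2+\max_{f\in\mathcal F\cup(-\mathcal F)}S_f,\qquad S_f=\frac1n\sum_{i=1}^nf(g_0(Z_i))-Q_0f.$$

Each $f(g_0(Z_i))$ lies in an interval of length $2R$, where $R=K\sqrt D$. Hoeffding's lemma and independence give $\mathbb Ee^{\lambda S_f}\le e^{\lambda^2R^2/(2n)}$. By Jensen's inequality, for $\lambda>0$,

$$\mathbb E\max_fS_f\le\frac1\lambda\log\sum_f\mathbb Ee^{\lambda S_f}\le\frac{\log(2M^2)}\lambda+\frac{\lambda R^2}{2n}.$$

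Optimizing over $\lambda$ gives $\mathbb E\Delta\le\sigma+R\sqrt{2\log(2M^2)/n}$. By (5),

$$\mathbb E\,\mathsf W_1(\hat Q,Q_0)\le O\Big(N^{-\gamma}+\sqrt{\frac{N\log N}{n}}\Big)+2\sigma+\epsilon_{\rm opt}.$$

Take $N=\lceil(n/\log n)^{1/(2\gamma+1)}\rceil$, which is at least 2. Both terms in parentheses are then $O\big((\log n/n)^{\gamma/(2\gamma+1)}\big)$. Substituting $\gamma=\beta_*/t_*$ gives the stated rate and network size. ∎

## 5. Supplement: the lower bound

The proof of the main theorem is complete. The companion lower bound [1, Theorem 4] also has a short proof. We use perturbations of the kind in [1]. Explicit test functions and Assouad's averaging argument [16, Chapter 2] replace the analysis of transport plans, the packing, and Fano's inequality.

**Theorem 5** (Lee, Kwon and Chae). *Let $P_Z$ be uniform on $[0,1]^d$. Suppose that $\beta_i\ge1$ and $t_i\le\min_ld_l$ for all $i$, and that $K$ is large enough in terms of the $\beta_i$ and $d_i$. There is $c_0>0$ such that, for independent Gaussian noise of any level $\sigma_0\ge0$, every estimator $\hat Q$ satisfies*

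$$\sup_{g_0\in\mathcal G_0}\mathbb E\,\mathsf W_1(\hat Q,Q_{g_0})\ge c_0\max_in^{-\beta_i/(2\beta_i+t_i-2)}.$$

*Proof.* Fix $i$, write $(\beta,t)=(\beta_i,t_i)$, and put $m=\lceil n^{1/(2\beta+t-2)}\rceil$. The function $f(x)=\operatorname{dist}(x,\mathbb R^t\setminus(0,1)^t)$ equals $x_1$ on the box $B=(0,\frac14)\times(\frac14,\frac34)^{t-1}$. Fix a smooth $\psi\ge0$ with compact support in $B$ and integral 1. For signs $\omega_v=\pm1$ indexed by $v\in\{0,\dots,m-1\}^t$, set

$$G_\omega(x)=x+cm^{-\beta}\sum_v\omega_v\,\psi(mx-v)\,e_1.$$

For a small constant $c>0$, the derivative of the first coordinate with respect to $x_1$ is $1+O(cm^{1-\beta})\in[\frac12,\frac32]$. So $G_\omega$ maps each box $(v+B)/m$ diffeomorphically onto itself and fixes all other points.

The $j$th derivatives of the perturbation are $O(m^{j-\beta})$, so its $\beta$-Hölder norm is $O(1)$. Use the cubes $(-1,2)^{d_l}$, and take

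$$h_i(x)=(G_\omega(x_1,\dots,x_t),0,\dots,0),\qquad h_l(x)=(x_1,\dots,x_t,0,\dots,0)\quad(l\ne i).$$

For large $K$ the composition lies in $\mathcal G_0$. Call its pushforward law $Q_\omega$.

As a law on $[0,1]^t$, $Q_\omega$ has density $1+O(cm^{1-\beta})\ge\frac23$. On the cell $(v+[0,1]^t)/m$ this density depends only on $\omega_v$. If $\omega$ and $\omega'$ differ in one sign, the squared Hellinger distance between the two laws is therefore

$$H^2=O(c^2m^{2-2\beta-t})=O(c^2/n).$$

The total variation distance between their $n$-fold products is at most $\sqrt{nH^2}$ [16, Section 2.4], and adding independent noise cannot increase it. Choose $c$ so that it is at most $\frac12$.

Let $f_v(x)=m^{-1}f(m(x_1,\dots,x_t)-v)$. Each $f_v$ is 1-Lipschitz and vanishes off the interior of its own cell, so every signed sum of the $f_v$ is 1-Lipschitz. On $(v+B)/m$ we have $f_v(x)=x_1-v_1/m$. Consequently, with $\mu=cm^{-\beta-t}$,

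$$\mathsf W_1(\hat Q,Q_\omega)\ge\sum_v|\hat Qf_v-Q_\omega f_v|,\qquad Q_\omega f_v=\int_{[0,1]^t}f_v+\omega_v\mu.$$

If $\omega$ and $\omega'$ differ only at $v$, the two laws of the data have common mass at least $\frac12$. Integrating the triangle inequality against this common part gives

$$\mathbb E_\omega|\hat Qf_v-Q_\omega f_v|+\mathbb E_{\omega'}|\hat Qf_v-Q_{\omega'}f_v|\ge\mu.$$

Average over $\omega$ and sum over $v$. The worst-case risk is at least $m^t\mu/2=cm^{-\beta}/2$. Since $m\le2n^{1/(2\beta+t-2)}$ and $i$ was arbitrary, the theorem follows. ∎
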